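\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LF}{L(\mathbb{F}_\infty)}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Realizing rigid $C^*$-tensor categories over $\LF$\\ with matrices of circular elements}
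\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brothier, Hartglass and Penneys that a countably generated rigid $C^*$-tensor category $\sC$ embeds fully in the bifinite bimodules over $\LF$. We represent $\sC$ by finite matrices over a direct sum $D$ of $II_1$ factors, and we extend the operation of tensoring with an object to matrices over the ordinary free product $N=D*\LF$. The bimodules are spaces of such matrices, and $N\cong\LF$ follows by renumbering semicircular generators.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since Jones' work on the index \cite{Jon83}, the bifinite bimodules over a $II_1$ factor have come to be regarded as its generalized symmetries. They form a rigid $C^*$-tensor category, and one would like to know how much the factor constrains this category.

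\begin{quest}\label{quest:Universal}
Is there one $II_1$ factor over which all countably generated rigid $C^*$-tensor categories occur?
\end{quest}

The subfactor version of this question was settled first. Popa used amalgamated free products to realize every standard invariant \cite{Pop93,Pop95}, R\u{a}dulescu obtained subfactors of free group factors from such constructions \cite{Rad94}, and Popa and Shlyakhtenko showed that $\LF$ always suffices \cite{PS03}. For categories, Yamagami found a realization over an amalgamated free product depending on the category \cite{Yam03}. Brothier, Hartglass and Penneys then answered Question \ref{quest:Universal} as follows.

\begin{thm}[{\cite{BHP12}}]\label{thm:Main}
If $\sC$ is a countably generated rigid $C^*$-tensor category, then there is a fully faithful unitary tensor functor from $\sC$ to the category of bifinite bimodules over $\LF$.
\end{thm}

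Their proof turns $\sC$ into a planar algebra and applies the construction of Guionnet, Jones and Shlyakhtenko \cite{GJS10,GJS11}. It establishes fullness by a spectral analysis of the cup element. It then identifies the factor by writing it as a corner of an amalgamated free product over a graph and taking a limit of standard embeddings of interpolated free group factors. Giorgetti and Yuan \cite{GY19} replaced planar algebras by Fock spaces of Tomita bimodules, and thereby also reached uncountably generated categories and type $III$ factors. They develop the modular theory of their algebras, prove factoriality, and use amalgamated free products. Hartglass and Hern\'andez Palomares \cite{HHP20} gave a $C^*$-algebraic version, whose fullness is deduced from \cite{BHP12}.

In this paper, we prove Theorem \ref{thm:Main} using finite matrices over a single free product with no amalgamation. The algebra and its trace are given at the outset, so there is nothing to check about positivity, boundedness or traciality. The only structure theorem for free group factors that we quote is Voiculescu's isomorphism $M_n(\LF)\cong\LF$. In particular, we use neither interpolated free group factors nor the recently announced isomorphism of the free group factors \cite{Ope26}.

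The argument has three parts.
\begin{enumerate}[(1)]
\item
Let $D$ be a direct sum of copies of $Q=\LF$, one for each simple object $s$. We represent $s$ by an $n_s\times n_s$ matrix over its summand. Taking $n_s$ large makes the trace on $D$ finite. Since $M_{n_s}(Q)\cong Q$, the resulting spaces of matrices are $\sC(U,V)\otimes Q$ (Section \ref{sec:Matrices}).
\item
We arrange the circular generators of $N=D*\LF$ in matrices whose covariances commute with tensoring on the right. Wick's recursion then extends $x\mapsto x\otimes 1_Y$ to matrices over $N$, and this produces the bimodules. An intertwiner commutes with $Q$, which forces it to lie in $\sC$ (Sections \ref{sec:Circular} and \ref{sec:Bimodules}).
\item
Renumbering semicircular generators shows that $N$ is unchanged when $Q$ is replaced by $L(\Z)$. After this replacement $D$ is diffuse abelian, so $N\cong\LF$ (Section \ref{sec:Class}).
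\end{enumerate}

\begin{rem}
The ingredients have the following sources. A finite trace on a direct sum of $II_1$ factors indexed by the simple objects, and the formula for the maps $\mu_{U,V}$ below, appear in the work of Hayashi and Yamagami \cite{HY00,Yam03}. Controlling intertwiners with an auxiliary diffuse algebra is Popa's idea \cite{Pop93}. Our matrices are operator-valued circular elements in the sense of \cite{Spe98,Shl99}, and their covariances are adapted from \cite{GJS11} and \cite[Section 4]{BHP12}. Exploiting infinite multiplicity in such systems is in the spirit of \cite{PS03}. Giorgetti and Yuan \cite{GY19} also work directly with $\sC$ and realize objects by homomorphisms, and our use of circular elements plays the role of their doubling of the simple objects. Kitamura \cite{Kit24} enlarges an arbitrary action of $\sC$ on a separable nuclear $C^*$-algebra to a fully faithful one by a Fock space construction. What is new here, to our knowledge, is that the whole construction fits inside $D*\LF$, where fullness and the isomorphism class each take only a few lines.
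\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensor categories and free products}

This section collects the standard facts we need.

\subsection{Rigid $C^*$-tensor categories}

As in \cite{BHP12}, $\sC$ has finite direct sums, subobjects and a simple unit $\one$, and we may take it to be strict. We write $UV$ for $U\otimes V$ and $\sC(U,V)$ for the morphisms from $U$ to $V$. Zero objects will be sent to the zero bimodule, and we ignore them. The following can be found in \cite{LR97} or \cite[Chapter 2]{NT13}.

The morphism spaces are finite dimensional, and each object is a finite direct sum of simple ones. Each $U$ has a conjugate $\ol U$ and standard morphisms $R_U\in\sC(\one,\ol UU)$ and $\ol R_U\in\sC(\one,U\ol U)$ with
$$
(R_U^*\otimes 1_{\ol U})(1_{\ol U}\otimes\ol R_U)=1_{\ol U},\qquad
(\ol R_U^*\otimes 1_U)(1_U\otimes R_U)=1_U .
$$
The categorical trace of $f\in\sC(U,U)$ is the scalar
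$$
\tr(f)=R_U^*(1_{\ol U}\otimes f)R_U=\ol R_U^*(f\otimes 1_{\ol U})\ol R_U .
$$
It satisfies $\tr(fg)=\tr(gf)$ and $\tr(f\otimes 1_Y)=d(Y)\tr(f)$, where $d(Y)=\tr(1_Y)=d(\ol Y)>0$. The partial trace of $g\in\sC(XU,XV)$ is
$$
\phi_X(g)=(R_X^*\otimes 1_V)(1_{\ol X}\otimes g)(R_X\otimes 1_U)\in\sC(U,V),
$$
and for all objects $Y$ and all $f\in\sC(V,U)$,
\begin{equation}\label{eqn:Partial}
\phi_X(g\otimes 1_Y)=\phi_X(g)\otimes 1_Y,\qquad \tr(\phi_X(g)f)=\tr(g(1_X\otimes f)).
\end{equation}

\begin{nota}\label{nota:S}
Let $S\ni\one$ be a set of representatives of the simple objects. It is countable because $\sC$ is countably generated. Fix a sequence $(X_i)_{i\in\N}$ in $S$ taking each value infinitely often. For all $s,t\in S$, the object $t$ is a summand of $X_is$ for infinitely many $i$, since $\sC(X_is,t)\cong\sC(X_i,t\ol s)$ and $t\ol s\ne0$.
\end{nota}

\subsection{Free products with $\LF$}\label{sec:Free}

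A \underline{tracial algebra} is a von Neumann algebra with a faithful normal tracial state, always denoted $\tau$. Recall that a trace-preserving unital $*$-homomorphism from a weakly dense unital $*$-subalgebra of one tracial algebra into another extends to a normal embedding. Recall also that $L(\F_m)$, $1\le m\le\infty$, is the tracial algebra generated by $m$ free semicircular elements of variance one \cite{VDN92}.

\begin{thm}[Voiculescu \cite{Voi90}, see also {\cite[Chapter 5]{VDN92}}]\label{thm:Voiculescu}
For every integer $n\ge1$, $M_n(\LF)\cong\LF$.
\end{thm}

Let $B$ be a tracial algebra and $P=B*\LF$. Let $(x_k)_{k\in\Z}$ be free semicircular generators of $\LF$ of variance one, and let $E\colon P\to B$ be the trace-preserving conditional expectation. We apply $E$ to matrices entry by entry. A finite matrix over $P$ is called \underline{linear} if its entries lie in the algebraic span of the sets $Bx_kB$.

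\begin{lem}[Wick's recursion]\label{lem:Wick}
We have $E(x_kbx_l)=\delta_{kl}\tau(b)$ for $b\in B$. If $m\geq 1$, the $y_j$ are linear matrices and the $b_j$ are matrices over $B$, of compatible sizes, then
$$
E(y_1b_1\cdots y_mb_m)=\sum_{r=2}^m E\big(y_1\,E(b_1y_2\cdots y_{r-1}b_{r-1})\,y_r\big)\,E(b_ry_{r+1}\cdots y_mb_m).
$$
\end{lem}

\begin{proof}
Expand $\tau(x_{k_1}b_1\cdots x_{k_m}b_m)$, with $b_j\in B$, by the moment-cumulant formula \cite[Lecture 11]{NS06}. Mixed free cumulants vanish, and a semicircular element has only a second cumulant. So the first letter must be paired with another copy of itself, and we get
$$
\tau(x_{k_1}b_1\cdots x_{k_m}b_m)=\sum_{r=2}^m\delta_{k_1k_r}\,\tau(b_1x_{k_2}\cdots b_{r-1})\,\tau(b_rx_{k_{r+1}}\cdots b_m).
$$
Since $b_m$ is arbitrary, the first and last $\tau$ may be replaced by $E$. This proves the first assertion, and the second when $y_j=x_{k_j}$. The general case follows by taking entries, because $E$ is $B$-bimodular.
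\end{proof}

Thus the joint moments of linear matrices with $B$ are determined by their \underline{covariances} $b\mapsto E(yby')$.

\begin{lem}\label{lem:Intertwiner}
Let $Q$ be a $II_1$ factor, and let $\pi\colon Q\to M_m(B)$ and $\pi'\colon Q\to M_n(B)$ be $*$-homomorphisms, not necessarily unital. If $T\in M_{n\times m}(P)$ satisfies $T=T\pi(1)$ and $T\pi(q)=\pi'(q)T$ for all $q\in Q$, then the entries of $T$ lie in $B$.
\end{lem}

\begin{proof}
Subtracting $E(T)$, we may assume $E(T)=0$. As a $B$-bimodule,
$$
L^2(P)\ominus L^2(B)\cong L^2(B)\otimes K\otimes L^2(B),
$$
where $K$ is the closed span of the reduced words that begin and end in $\LF$. Identify $L^2(B)\otimes L^2(B)$ with the Hilbert--Schmidt operators on $L^2(B)$. Along an orthonormal basis of $K$, each component of $T$ is then a Hilbert--Schmidt operator $h\colon L^2(B)^m\to L^2(B)^n$ with $h=h\pi(1)$ and $h\pi(q)=\pi'(q)h$. An eigenspace of $h^*h$ with nonzero eigenvalue would be a finite dimensional unital representation of $Q$. There are none, so $T=0$.
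\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bimodules from matrices over a free product}

Set $Q=\LF$, and choose positive integers $n_s$ so large that $\kappa=\sum_{s\in S}d(s)/n_s$ is finite. Define
$$
D=\ell^\infty(S)\vnt Q,\qquad N=D*\LF,
$$
where the minimal central projections $e_s$ of $D$ are given trace $\tau(e_s)=d(s)/(\kappa n_s)$. We use the notation of Section \ref{sec:Free} with $B=D$. For a square matrix $x$ over $N$, put $\Tr(x)=\kappa\sum_j\tau(x_{jj})$. The algebra $N$ is a $II_1$ factor by Theorem \ref{thm:Class}, whose proof does not use this section.

\subsection{The categories $\sD$ and $\sN$}\label{sec:Matrices}

For $s\in S$, let $p_s$ be the $n_s\times n_s$ matrix $\diag(e_s,\dots,e_s)$, so that $\Tr(p_s)=d(s)$. Using Theorem \ref{thm:Voiculescu}, fix an isomorphism $q\mapsto q_s$ of $Q$ onto $M_{n_s}(e_sD)$. By uniqueness of the trace on $Q$, $\Tr(q_s)=d(s)\tau(q)$.

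For each object $U$, fix finitely many isometries $u_\alpha\in\sC(s_\alpha,U)$ with $s_\alpha\in S$ and $\sum_\alpha u_\alpha u_\alpha^*=1_U$, choosing the identity when $U\in S$. For an object called $V$, we denote these isometries by $v_\beta\in\sC(t_\beta,V)$. Form the block diagonal matrices $p_U=\diag(p_{s_\alpha})$ and $q_U=\diag(q_{s_\alpha})$.

\begin{defn}
The $*$-category $\sN$ has the same objects as $\sC$, and $\sN(U,V)$ is the space of matrices $x$ over $N$ with $x=p_Vxp_U$. Composition and adjoints are those of matrices. The subcategory of matrices over $D$ is denoted $\sD$.
\end{defn}

We identify $f\in\sC(U,V)$ with the block matrix in $\sD(U,V)$ whose $(\beta,\alpha)$ block is the scalar $v_\beta^*fu_\alpha$ times $p_s$ if $s_\alpha=t_\beta=s$, and is zero if $s_\alpha\ne t_\beta$. This respects composition and adjoints, so $\sC\subset\sD\subset\sN$. Block by block, we see that $q_Vf=fq_U$, and we write $fq$ for this morphism. Since $e_tDe_s=0$ for $s\ne t$, we also see that
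\begin{equation}\label{eqn:D}
\sC(U,V)\otimes_\C Q\longrightarrow\sD(U,V),\quad f\otimes q\longmapsto fq,\quad\text{is bijective,}
\end{equation}
and that $\Tr(fq)=\tr(f)\tau(q)$ when $U=V$. Hence, for each object $Y$, the formula
$$
(fq)\otimes 1_Y=(f\otimes 1_Y)q
$$
defines a $*$-functor on $\sD$ which multiplies $\Tr$ by $d(Y)$.

\subsection{Circular matrices and tensoring on the right}\label{sec:Circular}

The goal of this subsection is to extend these functors to $\sN$.

\begin{thm}\label{thm:Tensor}
For each object $Y$, the functor $-\otimes 1_Y$ on $\sD$ extends to a $*$-functor on $\sN$ which is normal on each morphism space. For $x\in\sN(U,V)$ and $f\in\sC(Y,Z)$,
\begin{enumerate}[(a)]
\item $E(x\otimes 1_Y)=E(x)\otimes 1_Y$,
\item $x\otimes 1_\one=x$ and $(x\otimes 1_Y)\otimes 1_Z=x\otimes 1_{YZ}$,
\item $(1_V\otimes f)(x\otimes 1_Y)=(x\otimes 1_Z)(1_U\otimes f)$.
\end{enumerate}
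\end{thm}

We first choose suitable generators for $\sN$.

\begin{lem}\label{lem:Generators}
There are linear matrices $c_{i,U}\in\sN(U,X_iU)$, for $i\in\N$ and $U\in\sC$, with the following properties.
\begin{enumerate}[(1)]
\item For $f\in\sC(U,V)$, we have $c_{i,V}f=(1_{X_i}\otimes f)c_{i,U}$.
\item For $f\in\sC(U,V)$, $g\in\sC(X_iU,X_jV)$ and $q\in Q$,
$$
E(c_{j,V}\,fq\,c_{i,U}^*)=\delta_{ij}\tau(q)\,1_{X_i}\otimes f,\qquad
E(c_{j,V}^*\,gq\,c_{i,U})=\delta_{ij}\tau(q)\,\phi_{X_i}(g).
$$
The covariance of two of the $c_{i,U}$, or of two of their adjoints, is zero.
\item The linear $*$-subcategory $\sN_0$ generated by $\sD$ and the $c_{i,U}$ is $\sigma$-weakly dense in each $\sN(U,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The circular elements $z_k=(x_{2k}+\sqrt{-1}\,x_{2k+1})/\sqrt2$ satisfy
$$
E(z_kaz_l^*)=\delta_{kl}\tau(a),\qquad E(z_kaz_l)=0\qquad(a\in D).
$$
We define matrices $G_{i,s}\in\sN(s,X_is)$, for $i\in\N$ and $s\in S$, by filling in their entries. Each position of $G_{i,s}$ must hold an element of $e_tNe_s$, where $t$ is determined by the row. Call $(t,s)$ the \underline{type} of the position. By Notation \ref{nota:S}, these matrices together have countably infinitely many positions of each type. Fill the positions of type $(t,s)$ with the elements $e_tz_ke_s$, using each $k\in\Z$ exactly once.

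The $e_s$ are orthogonal and central in $D$. So for entries $y,y'$ and $a\in D$, we have $E(y'ay^*)=0$ unless $y$ and $y'$ occupy the same position of the same matrix. If they do, and its type is $(t,s)$, the value is $\tau(ae_s)e_t$. Therefore
$$
E(G_{j,s}\,q_s\,G_{i,s}^*)=\delta_{ij}\,\kappa^{-1}\Tr(q_s)\,1_{X_is}=\delta_{ij}\,\kappa^{-1}d(s)\tau(q)\,1_{X_is}.
$$
Now put
$$
c_{i,s}=\sqrt{\kappa/d(s)}\;G_{i,s},\qquad c_{i,U}=\sum_\alpha(1_{X_i}\otimes u_\alpha)\,c_{i,s_\alpha}\,u_\alpha^*.
$$

(1) Each $v_\beta^*fu_\alpha$ is a scalar, or is zero because $s_\alpha\ne t_\beta$. Hence
$$
c_{i,V}f=\sum_{\alpha,\beta}(1_{X_i}\otimes v_\beta)\,c_{i,t_\beta}\,(v_\beta^*fu_\alpha)\,u_\alpha^*
=\sum_{\alpha,\beta}(1_{X_i}\otimes v_\beta v_\beta^*fu_\alpha)\,c_{i,s_\alpha}\,u_\alpha^*
=(1_{X_i}\otimes f)c_{i,U}.
$$

(2) By (1) and the covariance of the $G_{i,s}$,
$$
E(c_{j,V}\,fq\,c_{i,U}^*)=\sum_\alpha(1_{X_j}\otimes fu_\alpha)\,E(c_{j,s_\alpha}q_{s_\alpha}c_{i,s_\alpha}^*)\,(1_{X_i}\otimes u_\alpha^*)=\delta_{ij}\tau(q)\,1_{X_i}\otimes f.
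$$
The second formula follows from the first by traciality. Indeed, for $f'\in\sC(V,U)$ and $q'\in Q$, Equation \eqref{eqn:Partial} gives
\begin{align*}
\Tr\big(E(c_{j,V}^*\,gq\,c_{i,U})\,f'q'\big)&=\Tr\big(gq\,E(c_{i,U}\,f'q'\,c_{j,V}^*)\big)\\
&=\delta_{ij}\tau(q)\tau(q')\tr\big(g(1_{X_i}\otimes f')\big)
=\delta_{ij}\tau(q)\Tr\big(\phi_{X_i}(g)\,f'q'\big),
\end{align*}
and the $f'q'$ span $\sD(V,U)$. The remaining covariances vanish because $E(z_kaz_l)=0$.

(3) Multiplying $G_{i,s}$ on both sides by morphisms of $\sD$ with a single nonzero entry, we can isolate any $e_tz_ke_s$ and move it to any position of type $(t,s)$ in any morphism space. Taking adjoints, products and sums, we find that $\sN_0$ contains every morphism with entries in the $*$-algebra generated by $D$ and the $e_tz_ke_s$. This algebra is $\sigma$-weakly dense in $N$, since $\sum_se_s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tensor}]
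Consider a formal composable word $w=a_0y_1a_1\cdots y_ma_m$, where each $a_j$ is a morphism of $\sD$ and each $y_j$ is some $c_{i,U}$ or $c_{i,U}^*$. Let $w^Y$ be the word obtained from the substitutions
$$
a\mapsto a\otimes 1_Y,\qquad c_{i,U}\mapsto c_{i,UY},\qquad c_{i,U}^*\mapsto c_{i,UY}^*.
$$
We claim that
\begin{equation}\label{eqn:Words}
E(w^Y)=E(w)\otimes 1_Y .
\end{equation}
This is clear for $m\le 1$. For $w=y_1ay_2$ it follows from Lemma \ref{lem:Generators}(2), since both $f\mapsto 1_X\otimes f$ and $\phi_X$ commute with $-\otimes 1_Y$. Lemma \ref{lem:Wick} then gives the general case by induction on $m$.

If $x$ is a formal linear combination of words from $U$ to $V$, then \eqref{eqn:Words} applied to $x^*x$ gives
$$
\Tr\big((x^Y)^*x^Y\big)=d(Y)\Tr(x^*x).
$$
As $\Tr$ is faithful, $x\otimes 1_Y:=x^Y$ is a well-defined $*$-functor on $\sN_0$. The homomorphism $\sN_0(W,W)\to\sN(WY,WY)$ is unital and preserves normalized traces, so it extends normally to $\sN(W,W)$. Taking $W=U\oplus V$ and cutting down by the isometries of $U$ and $V$ into $W$ gives the normal extension to $\sN(U,V)$.

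Functoriality and (a) pass from $\sN_0$ to $\sN$ by separate $\sigma$-weak continuity. For the same reason it suffices to check (b) and (c) on generators, where (b) is immediate. Property (c) holds on $\sD$ because it holds in $\sC$. For $x=c_{i,U}$ it is Lemma \ref{lem:Generators}(1) applied to $1_U\otimes f$, and for $x=c_{i,U}^*$ it follows by taking adjoints.
\end{proof}

\subsection{The bimodules $H_U$}\label{sec:Bimodules}

Let $M=\sN(\one,\one)=p_\one M_{n_\one}(N)p_\one$. This is a $II_1$ factor, and $\Tr$ is its normalized trace.

\begin{defn}
Let $H_U$ be the completion of $\sN(\one,U)$ for the inner product $\langle\xi,\eta\rangle=\Tr(\eta^*\xi)$, with the normal $M$-actions
$$
a\cdot\xi\cdot b=(a\otimes 1_U)\,\xi\,b .
$$
\end{defn}

Note that $H_\one=L^2(M)$. Each $x\in\sN(U,V)$ acts by left multiplication as a bounded right $M$-linear map $H_U\to H_V$, compatibly with composition and adjoints. By Theorem \ref{thm:Tensor}(c), morphisms of $\sC$ act as bimodule maps.

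\begin{thm}\label{thm:Functor}
The assignment $U\mapsto H_U$ is a fully faithful unitary tensor functor from $\sC$ to the bifinite $M$-bimodules. It preserves conjugates, and $H_U$ has left and right dimension $d(U)$.
\end{thm}

Since $N$ is a $II_1$ factor, $p_U$ is a finite sum of projections subequivalent to $p_\one$. Thus there are finitely many $\xi_j\in\sN(\one,U)$ with
\begin{equation}\label{eqn:Basis}
\sum_j\xi_j\xi_j^*=1_U .
\end{equation}
In particular, the right dimension of $H_U$ is $\sum_j\Tr(\xi_j^*\xi_j)=d(U)$.

\begin{lem}\label{lem:Full}
Every bounded bimodule map $T\colon H_U\to H_V$ is given by a unique element of $\sC(U,V)$.
\end{lem}

\begin{proof}
Choose $\xi_j$ for $U$ and $\eta_k$ for $V$ as in \eqref{eqn:Basis}. The operators $\eta_k^*T\xi_j$ on $L^2(M)$ are right $M$-linear, so they belong to $M$. Hence $T=\sum_{j,k}\eta_k(\eta_k^*T\xi_j)\xi_j^*$ is given by an element of $\sN(U,V)$, which is unique by \eqref{eqn:Basis}. Since $T$ commutes with the left action of $q_\one\in M$, we have $Tq_U=q_VT$ for all $q\in Q$. By Lemma \ref{lem:Intertwiner}, $T\in\sD(U,V)$. Under \eqref{eqn:D}, $T$ is then an element of $\sC(U,V)\otimes_\C Q$ commuting with $Q$. As $Q$ is a factor, $T\in\sC(U,V)$.
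\end{proof}

\begin{lem}\label{lem:Fusion}
The formula $\mu_{U,V}(\xi\boxtimes\eta)=(\xi\otimes 1_V)\eta$, for $\xi\in\sN(\one,U)$ and $\eta\in\sN(\one,V)$, defines bimodule unitaries $H_U\boxtimes_MH_V\to H_{UV}$ which are natural, associative and unital.
\end{lem}

\begin{proof}
The space $\sN(\one,U)$ consists of right bounded vectors, with $M$-valued inner product $\langle\xi'|\xi\rangle_M=\xi'^*\xi$. So the inner product of the Connes fusion is
$$
\langle\xi\boxtimes\eta,\xi'\boxtimes\eta'\rangle=\Tr\big(\eta'^*(\xi'^*\xi\otimes 1_V)\eta\big)=\big\langle(\xi\otimes 1_V)\eta,(\xi'\otimes 1_V)\eta'\big\rangle,
$$
and $\mu_{U,V}$ is an isometry. It is onto because $\zeta=\sum_j(\xi_j\otimes 1_V)\big((\xi_j^*\otimes 1_V)\zeta\big)$ for $\zeta\in\sN(\one,UV)$. By Theorem \ref{thm:Tensor}(b), it is a bimodule map, and both ways of multiplying $\xi\boxtimes\eta\boxtimes\zeta\in H_U\boxtimes_MH_V\boxtimes_MH_W$ give $(\xi\otimes 1_{VW})(\eta\otimes 1_W)\zeta$. The maps $\mu_{\one,U}$ and $\mu_{U,\one}$ are the two actions of $M$. Finally, for $f\in\sC(U,U')$ and $g\in\sC(V,V')$, Theorem \ref{thm:Tensor}(c) gives $(f\otimes g)(\xi\otimes 1_V)\eta=(f\xi\otimes 1_{V'})g\eta$, which is naturality.
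\end{proof}

\begin{lem}\label{lem:Dual}
The formula $\ol\xi\mapsto\xi^\vee=(\xi^*\otimes 1_{\ol U})\ol R_U$ defines a bimodule unitary $\ol{H_U}\to H_{\ol U}$, under which $R_U^*$ becomes the evaluation $\ol\xi\boxtimes\eta\mapsto\langle\xi|\eta\rangle_M$.
\end{lem}

\begin{proof}
Parts (b) and (c) of Theorem \ref{thm:Tensor} give $(a\cdot\xi\cdot b)^\vee=b^*\cdot\xi^\vee\cdot a^*$. The identity $\Tr(\ol R_U^*(x\otimes 1_{\ol U})\ol R_U)=\Tr(x)$ holds for $x=fq$ by the definition of $\tr$, and hence for all $x\in\sN(U,U)$ by (a). Taking $x=\xi\xi^*$ shows that $\|\xi^\vee\|_2=\|\xi\|_2$. Given $\zeta\in\sN(\one,\ol U)$, define $\xi\in\sN(\one,U)$ by $\xi^*=R_U^*(\zeta\otimes 1_U)$. Then
$$
\xi^\vee=(R_U^*\otimes 1_{\ol U})(\zeta\otimes 1_{U\ol U})\ol R_U=(R_U^*\otimes 1_{\ol U})(1_{\ol U}\otimes\ol R_U)\zeta=\zeta
$$
by (c). So the map is onto. Since it is injective, $\xi^*=R_U^*(\xi^\vee\otimes 1_U)$ for all $\xi\in\sN(\one,U)$, and therefore $R_U^*\,\mu_{\ol U,U}(\xi^\vee\boxtimes\eta)=\xi^*\eta$.
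\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Functor}]
The $*$-functor $U\mapsto H_U$ is fully faithful by Lemma \ref{lem:Full} and is a unitary tensor functor by Lemma \ref{lem:Fusion}. By Lemma \ref{lem:Dual}, it preserves conjugates, and the left dimension of $H_U$ is the right dimension of $H_{\ol U}$, namely $d(\ol U)=d(U)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identifying the factor $N$}\label{sec:Class}

The remaining step does not involve $\sC$. The statement is of a kind familiar from Dykema's calculus of free products \cite{Dyk93}, but with infinitely many generators it has a direct proof.

\begin{thm}\label{thm:Class}
Let $S$ be a countable set, and give $A=\ell^\infty(S)$ any faithful normal state. Then $(A\vnt\LF)*\LF\cong\LF$.
\end{thm}

\begin{proof}
We use Section \ref{sec:Free} with $B=A$, and denote the minimal projections of $A$ by $e_s$. The linear elements $y^k_{ts}=e_tx_ke_s$ of $P=A*\LF$ satisfy $(y^k_{ts})^*=y^k_{st}$ and
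\begin{equation}\label{eqn:Corners}
E(y^k_{ts}\,a\,y^l_{s't'})=\delta_{kl}\,\delta_{ss'}\,\delta_{tt'}\,\tau(ae_s)\,e_t\qquad(a\in A).
\end{equation}
For $m\in\{1,\infty\}$, let
$$
D_m=W^*(A,\ y^k_{ss}: s\in S,\ -m\le k<0),\qquad N_m=W^*(D_m,\ x_k:k\ge0).
$$

On $e_sPe_s$, the expectation $E$ is the normalized trace times $e_s$. By \eqref{eqn:Corners}, Wick's recursion for the elements $\tau(e_s)^{-1/2}y^k_{ss}$ of this corner is the recursion for free semicircular elements of variance one. Hence $D_m\cong A\vnt L(\F_m)$ as tracial algebras. Moreover, $D_m\subset W^*(A,\,x_k:k<0)$ is free from $(x_k)_{k\ge0}$, so
$$
N_m\cong(A\vnt L(\F_m))*\LF .
$$

Now $N_m$ is generated by $A$ and the two families
$$
\{y^k_{ts}: s\ne t,\ k\ge0\}\qquad\text{and}\qquad\{y^k_{ss}: s\in S,\ k\ge-m\}.
$$
Keep $A$ and the first family fixed, and renumber the second family by a bijection from $\{k\in\Z:k\ge-1\}$ onto $\Z$. This takes the generators of $N_1$ onto those of $N_\infty$. It preserves adjoints and the covariances \eqref{eqn:Corners}, since the covariances between the two families vanish. By Lemma \ref{lem:Wick} it preserves all joint moments, so $N_1\cong N_\infty$.

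Finally, $A\vnt L(\Z)$ is diffuse and abelian with separable predual, so it is isomorphic to $L(\Z)$ as a tracial algebra. Thus $N_\infty\cong N_1\cong L(\Z)*\LF\cong\LF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Theorem \ref{thm:Functor} realizes $\sC$ over the amplification $M=p_\one M_{n_\one}(N)p_\one$ of $N$. The $M$-$N$ bimodule $K=p_\one L^2(N)^{n_\one}$ is invertible, so $H\mapsto\ol K\boxtimes_MH\boxtimes_MK$ is a unitary tensor equivalence from the bifinite $M$-bimodules to the bifinite $N$-bimodules. By Theorem \ref{thm:Class}, $N\cong\LF$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{VDN92}

\bibitem[BHP12]{BHP12}
Arnaud Brothier, Michael Hartglass, and David Penneys, \emph{Rigid $C^*$-tensor categories of bimodules over interpolated free group factors}, J. Math. Phys. \textbf{53} (2012), 123525, arXiv:1208.5505.

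\bibitem[Dyk93]{Dyk93}
Ken Dykema, \emph{Free products of hyperfinite von Neumann algebras and free dimension}, Duke Math. J. \textbf{69} (1993), 97--119.

\bibitem[GJS10]{GJS10}
Alice Guionnet, Vaughan F.~R. Jones, and Dimitri Shlyakhtenko, \emph{Random matrices, free probability, planar algebras and subfactors}, Quanta of maths, Clay Math. Proc., vol.~11, Amer. Math. Soc., 2010, pp.~201--239.

\bibitem[GJS11]{GJS11}
Alice Guionnet, Vaughan F.~R. Jones, and Dimitri Shlyakhtenko, \emph{A semi-finite algebra associated to a subfactor planar algebra}, J. Funct. Anal. \textbf{261} (2011), 1345--1360.

\bibitem[GY19]{GY19}
Luca Giorgetti and Wei Yuan, \emph{Realization of rigid $C^*$-tensor categories via Tomita bimodules}, J. Operator Theory \textbf{81} (2019), 433--479, arXiv:1712.09311.

\bibitem[HHP20]{HHP20}
Michael Hartglass and Roberto Hern\'andez Palomares, \emph{Realizations of rigid $C^*$-tensor categories as bimodules over GJS $C^*$-algebras}, 2020, arXiv:2005.09821.

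\bibitem[HY00]{HY00}
Tomohiro Hayashi and Shigeru Yamagami, \emph{Amenable tensor categories and their realizations as AFD bimodules}, J. Funct. Anal. \textbf{172} (2000), 19--75.

\bibitem[Jon83]{Jon83}
Vaughan F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Kit24]{Kit24}
Kan Kitamura, \emph{Actions of tensor categories on Kirchberg algebras}, 2024, arXiv:2405.18429.

\bibitem[LR97]{LR97}
Roberto Longo and John~E. Roberts, \emph{A theory of dimension}, $K$-Theory \textbf{11} (1997), 103--159.

\bibitem[NS06]{NS06}
Alexandru Nica and Roland Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser., vol.~335, Cambridge Univ. Press, 2006.

\bibitem[NT13]{NT13}
Sergey Neshveyev and Lars Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soc. Math. France, 2013.

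\bibitem[Ope26]{Ope26}
OpenAI, \emph{An isomorphism of the free group factors}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pop93]{Pop93}
Sorin Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. \textbf{111} (1993), 375--405.

\bibitem[Pop95]{Pop95}
Sorin Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995), 427--445.

\bibitem[PS03]{PS03}
Sorin Popa and Dimitri Shlyakhtenko, \emph{Universal properties of $L(\mathbf{F}_\infty)$ in subfactor theory}, Acta Math. \textbf{191} (2003), 225--257.

\bibitem[Rad94]{Rad94}
Florin R\u{a}dulescu, \emph{Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index}, Invent. Math. \textbf{115} (1994), 347--389.

\bibitem[Shl99]{Shl99}
Dimitri Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

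\bibitem[Spe98]{Spe98}
Roland Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~627.

\bibitem[VDN92]{VDN92}
Dan Voiculescu, Ken Dykema, and Alexandru Nica, \emph{Free random variables}, CRM Monograph Series, vol.~1, Amer. Math. Soc., 1992.

\bibitem[Voi90]{Voi90}
Dan Voiculescu, \emph{Circular and semicircular systems and free product factors}, Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progr. Math., vol.~92, Birkh\"auser, 1990, pp.~45--60.

\bibitem[Yam03]{Yam03}
Shigeru Yamagami, \emph{$C^*$-tensor categories and free product bimodules}, J. Funct. Anal. \textbf{197} (2003), 323--346, arXiv:math/9910135.

\end{thebibliography}
\end{document}
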